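# The Sphericity-Gated Selector: The Exact Power Limit of False Discovery Rate Control with Unknown Covariance and $p>n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much power a variable selection method can have if it must control the false discovery rate (FDR) at level $\alpha$ in every Gaussian linear model with $n$ observations and $p>n$ predictors, with no assumption on the covariance or the coefficients. If $n/p\to c\in(0,1)$, the largest achievable probability of recovering a sparse set of strong signals converges to
$$\Phi\Big(\sqrt{-\tfrac12\log(1-c)-\tfrac c2}\;-\;z_\alpha\Big).$$
This value lies strictly between $\alpha$ and one, and stronger signals do not raise it. It is also the power envelope for testing conditional independence in Gaussian data. The upper bound follows from an explicit finite-sample inequality. It is attained by the proposed sphericity-gated selector, which compares the design with a matrix of $p-1$ Gaussian dummies and controls the familywise error rate in finite samples under every covariance.

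## I. Introduction and Motivation

Finite-sample FDR control in linear regression needs no knowledge of the predictor distribution when $p\le n$ [1]. In high dimensions, the available guarantees rest on further assumptions. Model-X knockoffs [2] require the law of the predictors. Conditional knockoffs [3] allow an arbitrary unknown Gaussian law, but only with more than $2p$ rows of predictors. Debiasing methods [4] require sparsity. This leaves a basic question: *if the data are known only to be Gaussian and $p>n$, can a valid method discover anything, and with what probability?*

To our knowledge, existing hardness results do not answer it. Shah and Peters [5] proved that no test of conditional independence has nontrivial power if it is valid for all distributions with a density, but their null distributions are not Gaussian. The closest result is due to Lundborg, Shah and Peters [6], who reached the same conclusion for Gaussian data with an *infinite-dimensional* conditioning variable. For finite $p$, work on dense regression [7]–[9] gives minimax rates, rather than the power attainable at a given distribution.

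We answer the question with the following results.

1. For all $m>n$, a valid Gaussian test with $m$ conditioning variables has power at most $\alpha+(n+4)/(4(m-n))$ at *every* nonsingular alternative. A sharper bound holds in terms of a sphericity statistic, and both bounds carry over to FDR control (Theorem 1).
2. Independent dummies give the stochastically largest value of this statistic among all Gaussian designs with the same number of columns (Theorem 2). This yields a selector that is valid in finite samples for all covariances and coefficients (Theorem 3).
3. The selector attains the upper bound asymptotically when its working covariance is correct (Theorem 4).

Hence power tending to one is possible when $p/n\to1$, even though $p>n$. Power is nontrivial but bounded away from one when $p/n$ tends to a finite limit above one. It is trivial when $p/n\to\infty$.

Several ingredients come from earlier work. Hiding a confounder in a negligible component of the conditioning variable is the idea behind [5], [6]. The sphericity statistic is Mauchly's [10], applied here to the $n\times n$ Gram matrix. The second half of the proof of Theorem 2 is the classical unbiasedness of his test [11], [12], and its asymptotic normality can be found in [13]. Our limiting formula has the form of the power envelope of Onatski, Moreira and Hallin [14] for detecting a covariance spike, evaluated at a spike of size $-1$. What we add is that this one spike is asymptotically least favorable among all Gaussian regression nulls.

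*Notation:* $\|\cdot\|$ denotes the Euclidean or operator norm and $\|\cdot\|_F$ the Frobenius norm. $\Phi$ is the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and
$$\Delta(c):=\big(-\tfrac12\log(1-c)-\tfrac c2\big)^{1/2}.$$
We write $a_n\gg b_n$ if $a_n/b_n\to\infty$. Throughout, $p>n\ge2$ and $\alpha\in(0,1)$.

*Organization:* Section II introduces the selector and states the problem. Section III contains the main results, Section IV evaluates the limit, and Section V concludes. Two lemmas are proved in the Appendix.

## II. The Sphericity-Gated Selector

### A. Model and FDR

Let $\mathcal P$ be the class of all models
$$y=X\beta+\varepsilon,$$
where the rows of $X\in\mathbb R^{n\times p}$ are i.i.d. $\mathcal N(0,\Sigma)$ and $\varepsilon\sim\mathcal N(0,\sigma^2I)$ is independent of $X$. The parameters $\Sigma\succ0$, $\beta\in\mathbb R^p$ and $\sigma>0$ are arbitrary. The active set is $\mathcal A=\{j:\beta_j\ne0\}$. Thus $j\notin\mathcal A$ exactly when the response and predictor $j$ are conditionally independent given the other predictors.

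**Definition 1 (Validity).** A possibly randomized selector $\widehat{\mathcal A}$ is *valid* if
$$\mathrm{FDR}:=\mathbb E\Big[\frac{|\widehat{\mathcal A}\setminus\mathcal A|}{1\vee|\widehat{\mathcal A}|}\Big]\le\alpha$$
for every model in $\mathcal P$. A test $\varphi\in[0,1]$ of $\beta_{\mathcal J}=0$ is *valid* if $\mathbb E\varphi\le\alpha$ for every model in $\mathcal P$ with $\beta_{\mathcal J}=0$.

### B. Sphericity and Dummies

**Definition 2 (Sphericity).** For a positive definite $n\times n$ matrix $S$, let
$$W(S):=\frac{\det S}{(\operatorname{tr}S/n)^n}.$$
For $m\ge n$, let $W_{n,m}:=W(DD^\top)$, where the dummy matrix $D\in\mathbb R^{n\times m}$ has i.i.d. standard normal entries. Let $w_{n,m}(\alpha)$ be the upper $\alpha$-quantile of $W_{n,m}$. For $m>n$, set
$$\pi_{n,m}(\alpha):=\mathbb P\big(W_{n,m}>w_{n,m-1}(\alpha)\big),$$
with the convention $\pi_{n,m}(a)=1$ for $a\ge1$.

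In words: *$\pi_{n,m}$ is the power with which sphericity distinguishes $m$ dummies from $m-1$ dummies.*

### C. Methodology

The selector takes a working covariance $\Sigma_0\succ0$, a working coefficient vector $\beta_0$, and tolerances $\delta\in(0,\alpha)$ and $\gamma\in(0,1)$. These are chosen independently of the data. The working values may be arbitrarily wrong.

**Step 1.** Compute
$$Z=X\Sigma_0^{-1/2},\qquad S=ZZ^\top,\qquad r=y-X\beta_0.$$
For $j=1,\dots,p$, let $\omega_j=\|\Sigma_0^{-1/2}e_j\|$ and $a_j=\Sigma_0^{-1/2}e_j/\omega_j$. Form the debiased statistics (cf. [4])
$$t_j=\beta_{0j}/\omega_j+a_j^\top Z^\top r/n.$$

**Step 2.** Let $N=\lfloor n/2\rfloor$, $L=\log((6p+10)/\delta)$ and $\eta=4\sqrt{L/N}$. If $\eta>1/2$, return $\varnothing$. Otherwise, set
$$K=2\lambda_{\max}(S)/n,\qquad M_0=(2K\|r\|^2/n)^{1/2},\qquad M_1=\dots=M_p=K.$$
Take two fixed disjoint blocks $(Z_1,r_1)$ and $(Z_2,r_2)$ of $N$ rows. For $h=1,2$, put
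$$g_{0,h}=Z_h^\top r_h/N,\qquad g_{j,h}=Z_h^\top Z_ha_j/N-a_j\quad(j\ge1).$$
For $j=0,\dots,p$, compute
$$u_j=M_j\eta+\big(|g_{j,1}^\top g_{j,2}|+M_j\eta\|g_{j,1}\|\big)^{1/2}.$$

**Step 3.** Form the candidate set
$$\mathcal C=\Big\{j\ge1:\ |t_j|>M_0\eta+\frac{2n\,u_0u_j}{\gamma\,\lambda_{\min}(S)}\Big\}.\tag{1}$$

**Step 4.** Return $\widehat{\mathcal A}=\mathcal C$ if the gate
$$(1-\gamma)\,W(S)>w_{n,p-1}(\alpha-\delta)\tag{2}$$
is passed, and return $\varnothing$ otherwise.

Steps 2 and 3 ensure that, with probability at least $1-\delta$, a null variable becomes a candidate only if the design nearly vanishes in one fixed, unknown direction. Step 4 tests for that possibility.

### D. Problem Statement

For a model $P\in\mathcal P$, we seek the envelopes
$$\mathrm{Sel}(P):=\sup_{\widehat{\mathcal A}\text{ valid}}P(\widehat{\mathcal A}=\mathcal A),\qquad \mathrm{Test}_j(P):=\sup_{\varphi\text{ valid for }\beta_j=0}\mathbb E_P\,\varphi.\tag{3}$$
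The competing procedures may be tailored to $P$ and may use unlimited computation.

## III. Main Results

### A. The Power Limit

We first collect the properties of the dummy statistic. The proof is in the Appendix.

**Lemma 1.** *Let $m>n$.*

(i) *The trace of $DD^\top$ has law $\chi^2_{nm}$ and is independent of the shape $DD^\top/\operatorname{tr}(DD^\top)$. The likelihood ratio of the shape with $m$ columns to the shape with $m-1$ columns is proportional to $W^{1/2}$.*

(ii) $\pi_{n,m}(\alpha)\le\alpha+\dfrac{n+2}{4(m-n)}$.

(iii) *If $n/m\to c\in(0,1)$, $\alpha_n\to\alpha$ and $\gamma_n\to0$, then*
$$\mathbb P\big((1-\gamma_n)W_{n,m}>w_{n,m-1}(\alpha_n)\big)\to\Phi(\Delta(c)-z_\alpha).$$

**Theorem 1 (Power limit).** *Let $\mathcal J\subset\{1,\dots,p\}$ be nonempty with $m:=p-|\mathcal J|>n$. Every valid test $\varphi$ of $\beta_{\mathcal J}=0$ satisfies, for every $P\in\mathcal P$,*
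$$\mathbb E_P\,\varphi\le\pi_{n,m}\Big(\alpha+\frac1{2(m-1)}\Big)\le\alpha+\frac{n+4}{4(m-n)}.\tag{4}$$

*Proof.* The second inequality follows from Lemma 1(ii). We prove the first by approximating $P$ with a mixture of null models.

*Reduction.* Let $C$ be the covariance of the predictors outside $\mathcal J$. Gaussian regression on these predictors gives, under $P$,
$$X_{\mathcal J^c}=GC^{1/2},\qquad X_{\mathcal J}=GB+\widetilde X,\qquad y=Gb+\widetilde y.\tag{5}$$
Here $B$ and $b$ are fixed, $\widetilde y=\widetilde X\beta_{\mathcal J}+\varepsilon$, and $G$ is an $n\times m$ standard Gaussian matrix. The rows of $\widetilde X$ have a nonsingular covariance, and $G,\widetilde X,\varepsilon$ are independent. We regard $\varphi$ as a function of $(G,\widetilde X,\widetilde y)$ through (5).

*Null models.* Write $\varepsilon=\varepsilon_1+\varepsilon_2$ with independent $\mathcal N(0,\sigma^2I/2)$ summands. Let $h=\widetilde X\beta_{\mathcal J}+\varepsilon_1$ and $\kappa=m/(m-1)$. For a unit vector $v\in\mathbb R^m$ and $t>0$, replace $G$ in (5) by
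$$G_{v,t}=\sqrt\kappa\,G(I-vv^\top)+t\,hv^\top.$$
The resulting data have i.i.d. centered Gaussian rows. Because of $\varepsilon_1$, the rows of $(G_{v,t},\widetilde X)$ have a nonsingular covariance, and so do the new predictors. Since $G_{v,t}v=th$, the new response is
$$G_{v,t}(b+v/t)+\varepsilon_2,$$
and $\varepsilon_2$ is independent of all predictors. This is a model in $\mathcal P$ whose coefficients vanish on $\mathcal J$. Hence
$$\mathbb E\,\varphi(G_{v,t},\widetilde X,\widetilde y)\le\alpha.\tag{6}$$

*Mixing.* Draw $v$ independently and uniformly from the sphere, and condition on $(\widetilde X,\varepsilon_1,\varepsilon_2)$. The law of $G_{v,t}$ is then invariant under right multiplication by orthogonal matrices. Given its Gram matrix, it is therefore uniform on the corresponding orbit, just as $G$ is. This Gram matrix equals
$$\kappa A+t^2hh^\top,$$
where $A$ is a standard $n\times n$ Wishart matrix with $m-1$ degrees of freedom.

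As $m-1\ge n$, the matrix $A$ has a density on the space of symmetric matrices. Translation is continuous in $L^1$, so the Gram matrix converges in total variation to $\kappa A$ as $t\to0$. By bounded convergence, (6) gives $\mathbb E_{Q_0}\varphi\le\alpha$. Here $Q_0$ is the law under which the first argument of $\varphi$ is right-invariant with Gram matrix $\kappa A$ and is independent of $(\widetilde X,\widetilde y)$.

*Matching the trace.* Under $Q_0$, the trace has law $\kappa\chi^2_{n(m-1)}$ and is independent of the shape. Let $Q_1$ be obtained by changing its law to $\chi^2_{nm}$.

These two gamma laws have the same mean. Gamma laws with a fixed mean form an exponential family in the shape parameter $a$, with Fisher information $\psi'(a)-1/a\le a^{-2}$, where $\psi'$ is the trigamma function. The Kullback–Leibler divergence is therefore at most
$$\frac12\Big(\frac n2\Big)^2\Big(\frac{n(m-1)}2\Big)^{-2}=\frac1{2(m-1)^2}.$$
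Pinsker's inequality yields $\mathbb E_{Q_1}\varphi\le\alpha+1/(2(m-1))$.

Finally, $P$ and $Q_1$ differ only in the law of the shape. By Lemma 1(i), $dP/dQ_1$ is proportional to $W^{1/2}$. The Neyman–Pearson lemma gives (4). ∎

**Corollary 1.** *Let $P\in\mathcal P$ have $\mathcal A\neq\varnothing$ and $m=p-|\mathcal A|>n$. Let $\bar\pi$ be the middle term of (4). Every valid selector satisfies*
$$P(\widehat{\mathcal A}=\mathcal A)\le\mathbb E_P\Big[\frac{|\widehat{\mathcal A}\cap\mathcal A|}{1\vee|\widehat{\mathcal A}|}\Big]\le\bar\pi,\qquad P(\widehat{\mathcal A}\ne\varnothing)\le\bar\pi+\alpha.$$

*Proof.* Fix $\mathcal J$ to be the active set of $P$, and let $\varphi=|\widehat{\mathcal A}\cap\mathcal J|/(1\vee|\widehat{\mathcal A}|)$. In any model with $\beta_{\mathcal J}=0$ we have $\mathbb E\varphi\le\mathrm{FDR}\le\alpha$, so Theorem 1 applies. Under $P$, we have $P(\widehat{\mathcal A}\ne\varnothing)=\mathbb E_P\varphi+\mathrm{FDR}$. ∎

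**Remark 1.** With additional unlabeled rows of $X$, both results hold with $n$ equal to the total number of rows, since a procedure may ignore responses.

### B. Dummy Calibration

The gate must be valid although the covariance is arbitrary. The next theorem shows that independent dummies are the extreme case.

**Theorem 2 (Dummy calibration).** *Let $m\ge n$, and let $Z\in\mathbb R^{n\times m}$ have i.i.d. $\mathcal N(0,\Gamma)$ rows with $\Gamma\succ0$. Then, for every $w$,*
$$\mathbb P\big(W(ZZ^\top)>w\big)\le\mathbb P(W_{n,m}>w).$$

*Proof.* We may assume $0<w<1$. Let $E$ be the row space of $Z$, and let the columns of $U\in\mathbb R^{m\times n}$ be an orthonormal basis of $E$, chosen as a function of $E$. Write $Z=TU^\top$, so that $ZZ^\top=TT^\top$.

The linear Blaschke–Petkantschin formula [15, Theorem 7.2.1] states that Lebesgue measure on $\mathbb R^{n\times m}$ is, in these coordinates, a constant multiple of $|\det T|^{m-n}\,dT\,dE$. Here $dE$ is the invariant measure on the Grassmannian. Given $E$, the density of $T$ is thus proportional to
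$$|\det T|^{m-n}\exp\big(-\tfrac12\|TR\|_F^2\big),\qquad R=(U^\top\Gamma^{-1}U)^{1/2}.\tag{7}$$
For a dummy matrix, $R=I$. It suffices to show that $R=I$ maximizes $\mathbb P(W(TT^\top)>w)$ under (7). Since $W$ is scale invariant, we may take $\det R=1$.

Write $T=\rho H$ with $\rho>0$ and $|\det H|=1$. The Haar measure $|\det T|^{-n}dT$ factors as $\rho^{-1}d\rho\,d\mu(H)$, where $\mu$ is invariant under $H\mapsto HR$. Integrating out $\rho$ shows that $H$ has $\mu$-density $f(HR)$, where
$$f(H)\propto\|H\|_F^{-nm}.$$
By invariance, the normalizing constant does not depend on $R$.

Now $W(TT^\top)=(n/\|H\|_F^2)^n$. The event $\{W>w\}$ is therefore a superlevel set $\mathcal B=\{f>\ell\}$ with $\ell>0$, and $\mu(\mathcal BR)=\mu(\mathcal B)<\infty$. Among all sets of a given measure, a superlevel set maximizes the integral of $f$. Hence
$$\int_{\mathcal B}f(HR)\,d\mu(H)=\int_{\mathcal BR}f\,d\mu\le\int_{\mathcal B}f\,d\mu.\qquad∎$$

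### C. FDR Control

Fix a model in $\mathcal P$. In Step 1, the rows of $Z$ have covariance $\Gamma=\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$, and
$$r=Zd+\varepsilon,\qquad d=\Sigma_0^{1/2}(\beta-\beta_0).$$
Let $v=d/\|d\|$, or any unit vector if $d=0$. Let $\nu^2=\sigma^2+d^\top\Gamma d$ be the variance of an entry of $r$. The means of the vectors $g_{j,h}$ are
$$\mu_0=\Gamma d,\qquad\mu_j=(\Gamma-I)a_j\quad(j\ge1).$$
The next lemma is proved in the Appendix.

**Lemma 2.** *Suppose $\eta\le1/2$. With probability at least $1-\delta$, all of the following hold:*

(a) $\|r\|^2\le2n\nu^2$ *and* $\|Zv\|^2\le2n\,v^\top\Gamma v$;

(b) $|t_j-\beta_j/\omega_j|\le M_0\eta+\|\mu_j\|\,\|d\|$ *for* $j=1,\dots,p$;

(c) $\big|g_{j,1}^\top g_{j,2}-\|\mu_j\|^2\big|\le M_j\eta\,(\|\mu_j\|+\|g_{j,1}\|)$ *and* $\|\mu_j\|\le u_j$ *for* $j=0,\dots,p$.

**Theorem 3 (FDR control).** *For every model in $\mathcal P$ and all working values, the sphericity-gated selector satisfies*
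$$\mathrm{FDR}\le\mathbb P(\widehat{\mathcal A}\not\subset\mathcal A)\le\alpha.$$

*Proof.* We may assume $\eta\le1/2$. Suppose that the event of Lemma 2 occurs and that some $j$ with $\beta_j=0$ is selected.

By (b) and (c), $|t_j|\le M_0\eta+u_j\|d\|$. Since $u_j>0$ almost surely, comparison with (1) gives
$$\|d\|>\frac{2nu_0}{\gamma\lambda_{\min}(S)}.$$
In particular $d\ne0$. By (a) and (c),
$$\|Zv\|^2\le2n\,v^\top\Gamma v\le\frac{2n\|\Gamma d\|}{\|d\|}\le\frac{2nu_0}{\|d\|}<\gamma\lambda_{\min}(S).$$
Let $S'=Z(I-vv^\top)Z^\top$. Then $\operatorname{tr}S'\le\operatorname{tr}S$ and
$$\det S'=\big(1-v^\top Z^\top S^{-1}Zv\big)\det S\ge(1-\gamma)\det S.$$
Because the gate (2) was passed,
$$W(S')\ge(1-\gamma)W(S)>w_{n,p-1}(\alpha-\delta).\tag{8}$$

The vector $v$ is deterministic. So $S'$ is the Gram matrix of an $n\times(p-1)$ matrix with i.i.d. nonsingular Gaussian rows, namely the coordinates of the rows of $Z$ in $v^\perp$. By Theorem 2, the event $W(S')>w_{n,p-1}(\alpha-\delta)$ in (8) has probability at most $\alpha-\delta$. Adding the failure probability $\delta$ of Lemma 2 proves the claim. ∎

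### D. Optimality

**Theorem 4 (Exact envelope).** *Let $P_n\in\mathcal P$ be a sequence of models with $n/p\to c\in(0,1)$, and put $\omega_j^2=(\Sigma^{-1})_{jj}$.*

(i) *Run the selector with $\Sigma_0=\Sigma$, any $\beta_0$, $\delta=1/n$ and $\gamma=\gamma_n\to0$. Define*
$$\theta_n=\sigma\Big(\frac{\log n}n\Big)^{1/2}+\|\Sigma^{1/2}(\beta-\beta_0)\|\Big(\frac{\log n}n\Big)^{1/4}.$$
*There is a constant $B_c$ such that, with probability tending to one,*
$$\{j:|\beta_j|/\omega_j\ge B_c\theta_n/\gamma_n\}\subset\mathcal C\subset\mathcal A.$$
*The gate is passed with probability tending to $\Phi(\Delta(c)-z_\alpha)$.*

(ii) *If $1\le|\mathcal A|=o(n)$ and $\min_{j\in\mathcal A}|\beta_j|/\omega_j\gg\sigma\sqrt{\log n/n}$, then*
$$\mathrm{Sel}(P_n)\to\Phi(\Delta(c)-z_\alpha).$$

(iii) *If $|\beta_j|/\omega_j\gg\sigma\sqrt{\log n/n}$, then $\mathrm{Test}_j(P_n)$ has the same limit, whatever the other coefficients are.*

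*Proof.* (i) Here $\Gamma=I$, so $W(S)$ is distributed as $W_{n,p}$. The statement about the gate is Lemma 1(iii).

The extreme eigenvalues of $S/n$ converge in probability to $(c^{-1/2}\pm1)^2$ [16]. We may therefore work on the event that the conclusions of Lemma 2 hold and that $K$ and $n/\lambda_{\min}(S)$ are bounded. All constants below depend only on $c$.

We have $\eta\asymp\sqrt{\log n/n}$, $\mu_0=d$, $\mu_j=0$ for $j\ge1$, and $\|d\|\le\nu\le\sigma+\|d\|$. Lemma 2(a) and the bound on $\lambda_{\max}(S)$ give
$$M_0=O(\nu),\qquad\|g_{0,1}\|=O(\nu),\qquad\max_{j\ge1}\|g_{j,1}\|=O(1).$$
Lemma 2(c) then gives
$$\max_{j\ge1}u_j=O(\sqrt\eta),\qquad u_0=O(\|d\|+\sigma\sqrt\eta).$$
Every threshold in (1) is thus at least $M_0\eta$ and at most $O(\theta_n/\gamma_n)$. By Lemma 2(b),
$$|t_j-\beta_j/\omega_j|\le M_0\eta=O(\theta_n)\quad\text{for all }j.$$
Both inclusions follow.

(ii) Corollary 1 and Lemma 1(iii), with $m=p-|\mathcal A|$, give the upper bound. For the lower bound, take $\beta_0=\beta$ in (i), and let $\gamma_n\to0$ so slowly that $|\beta_j|/\omega_j\ge B_c\theta_n/\gamma_n$ on $\mathcal A$ for large $n$. Then $\mathcal C=\mathcal A$ with probability tending to one, and the selector is valid by Theorem 3.

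(iii) Use Theorem 1 with $m=p-1$ for the upper bound. For the lower bound, argue as in (ii) with the test $\mathbf 1\{j\in\widehat{\mathcal A}\}$, which is valid by Theorem 3. ∎

**Remark 2.** The coefficients need not be guessed to attain the envelope. By (i), the choice $\beta_0=0$ suffices when the active values $|\beta_j|/\omega_j$ are $\gg(\log n/n)^{1/4}$ times the standard deviation of the response. Alternatively, $\beta_0$ may be estimated on $o(n)$ held-out rows. Any estimate with $\|\Sigma^{1/2}(\beta-\beta_0)\|=O_P(\sigma(\log n/n)^{1/4})$ gives the signal condition in (ii).

**Remark 3.** Under the signal conditions of Theorem 4, the formula extends to the endpoints. If $n/p\to1$, one can discard rows to obtain any $c<1$. Since $\Delta(c)\to\infty$ as $c\to1$, both envelopes tend to one. If $n/p\to0$, both tend to $\alpha$ by (4), and this value is attained by making a fixed guess with probability $\alpha$.

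## IV. Numerical Values

The table evaluates the limit $\Phi(\Delta(c)-z_\alpha)$.

| $c=n/p$ | 0.1 | 0.3 | 0.5 | 0.9 | 0.99 |
|---|---|---|---|---|---|
| $\alpha=0.05$ | 0.056 | 0.070 | 0.091 | 0.210 | 0.382 |
| $\alpha=0.10$ | 0.109 | 0.133 | 0.166 | 0.328 | 0.525 |

With twice as many predictors as observations and a target FDR of 10%, no valid method recovers a sparse active set with asymptotic probability above about 16.6%, however strong the signals are.

## V. Conclusion

We have found the exact asymptotic power of FDR control and of conditional independence testing over the full Gaussian model with $p>n$. The problem reduces to deciding whether the predictors span $p$ or only $p-1$ dimensions, and a sphericity test calibrated by dummies decides this optimally.

The selector is valid for every covariance, but its power guarantee requires a correct working covariance, and its constants were not tuned for small samples. The null models behind the upper bound have dense coefficients and nearly singular covariances. Any method that exceeds the limit must exclude such models by assumption.

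## Appendix: Proofs

### A. Proof of Lemma 1

(i) The Wishart density is proportional to $(\det S)^{(m-n-1)/2}e^{-\operatorname{tr}S/2}$. It factors into a function of the trace and a function of the shape, and the latter is proportional to $W^{(m-n-1)/2}$. The trace is a sum of $nm$ squared standard normal variables.

For the other parts, let $\Lambda(s)=\log\mathbb E\,W_{n,m}^s$. By Bartlett's decomposition, $\det(DD^\top)$ is a product of independent $\chi^2_{m-i}$ variables, $i=0,\dots,n-1$. Together with the independence in (i), this gives
$$\Lambda''(s)=\sum_{i=0}^{n-1}\psi'\big(x-\tfrac i2\big)-n^2\psi'(nx),\qquad x=\tfrac m2+s>\tfrac{n-1}2.\tag{9}$$
We use the standard bounds $1/a\le\psi'(a)\le1/a+1/a^2$. By (i), the law of $\log W_{n,m-1}$ is the exponential tilt of the law of $\log W_{n,m}$ at $s=-1/2$.

(ii) For $s\in[-\frac12,0]$ we have $x-i/2\ge(m-n)/2$. Hence (9) yields
$$\Lambda''(s)\le\sum_{i=0}^{n-1}\Big(\frac{i/2}{x(x-i/2)}+\frac1{(x-i/2)^2}\Big)\le\frac{n(n+3)}{(m-n)^2}.$$
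By Taylor's theorem, the Kullback–Leibler divergence of the tilted law from the original law is at most one eighth of this bound. By Pinsker's inequality, their total variation distance is at most
$$\frac{\sqrt{n(n+3)}}{4(m-n)}\le\frac{n+2}{4(m-n)}.$$

(iii) Write $\Delta=\Delta(c)$. Uniformly for $|s|\le1$, (9) gives
$$\Lambda''(s)=\sum_{i=0}^{n-1}\frac2{m-i}-\frac{2n}m+O(1/n)\to4\Delta^2.$$
With $b_n=\Lambda'(0)$, it follows that $\Lambda(s)-sb_n\to2\Delta^2s^2$ on $[-1,1]$. Convergence of the moment generating functions, before and after the tilt, gives
$$\log W_{n,m}-b_n\Rightarrow\mathcal N(0,4\Delta^2),\qquad\log W_{n,m-1}-b_n\Rightarrow\mathcal N(-2\Delta^2,4\Delta^2).$$
Thus $\log w_{n,m-1}(\alpha_n)-b_n\to-2\Delta^2+2\Delta z_\alpha$. Since $\log(1-\gamma_n)\to0$, the probability in (iii) tends to $\Phi(\Delta-z_\alpha)$. ∎

### B. Proof of Lemma 2

Let $(U_i,V_i)$, $i=1,\dots,k$, be i.i.d. centered Gaussian pairs with standard deviations $s_U,s_V$, where $k\ge N$. We claim that
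$$\mathbb P\Big(\Big|\frac1k\sum_{i}U_iV_i-\mathbb E\,U_1V_1\Big|>\eta\,s_Us_V\Big)\le2e^{-L}.\tag{10}$$
A standardized product with correlation $\rho$ equals $\frac{1+\rho}2\xi_1^2-\frac{1-\rho}2\xi_2^2$ for independent standard normal $\xi_1,\xi_2$. The centered sum of the standardized products therefore has the form $\sum_l\lambda_l(\xi_l^2-1)$ with $|\lambda_l|\le1$ and $\sum_l\lambda_l^2\le k$. Its log moment generating function is at most $kt^2/(1-2|t|)$ for $|t|<1/2$. The Chernoff bound, as in [17], shows that each tail beyond $2\sqrt{kL}+2L$ has probability at most $e^{-L}$. Since $\eta\le1/2$ implies $L\le N\le k$, this threshold is at most $k\eta$, which proves (10).

We apply (10) a total of $3p+5$ times, so the overall failure probability is at most $(6p+10)e^{-L}=\delta$.

First, apply it with $U=V$ to the entries of $r$, of $Zv$, and of $Zq$, where $q$ is a top unit eigenvector of $\Gamma$. As $\eta\le1/2$, these three applications give (a) and
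$$\|\Gamma\|\le K,\qquad\|\Gamma\|^{1/2}\nu\le M_0.\tag{11}$$

Next, apply it to the entries of $Za_j$ and $r$ for each $j\ge1$. With (11), this gives $|a_j^\top(Z^\top r/n-\Gamma d)|\le M_0\eta$. Part (b) follows because
$$a_j^\top\Gamma d=a_j^\top d+\mu_j^\top d=(\beta_j-\beta_{0j})/\omega_j+\mu_j^\top d.$$

Finally, for each $j\ge0$, apply it to the first block in the direction $\mu_j$. Apply it also to the second block in the direction $g_{j,1}$, conditionally on the first block. With (11), these $2p+2$ applications give
$$|\mu_j^\top(g_{j,1}-\mu_j)|\le M_j\eta\|\mu_j\|,\qquad|g_{j,1}^\top(g_{j,2}-\mu_j)|\le M_j\eta\|g_{j,1}\|.$$
Adding them proves the first inequality in (c). The second follows because $x^2\le ax+b$ with $a,b\ge0$ implies $x\le a+\sqrt b$. ∎
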